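# Resonant axion dark matter decay without the volume penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pumped superconducting cavity can stimulate dark matter axions to decay into two photons. In the existing proposal the cavity shrinks as the axion mass grows, so the smallest detectable coupling rises as $m_{\rm a}^{9/4}$, and each cavity covers only a few MHz. We show that neither limitation is intrinsic. A smooth sphere has an infinite ladder of mode pairs whose squared overlap always exceeds $4/\pi^2$. With the same wall properties, this reduces the exponent from $9/4$ to $1/2$, and the reach lies within a factor of two of the limit for any convex cavity in the same enclosure. For a 60 L sphere the reach improves by a factor of 2 at $9\,\mu$eV and about 100 at $80\,\mu$eV, or 13 when BCS losses are included. We also show that one long cylinder of this volume is resonant at every mass from 48 to $85\,\mu$eV with a length adjustment of $\pm0.2\%$.

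**Introduction.** The axion solves the strong CP problem [1] and may also make up the dark matter (DM) [2]. The most sensitive searches use cavity haloscopes, in which axions convert to photons in a static magnetic field [3]. These lose volume as the axion mass increases, a problem which continues to drive new resonator designs [4].

Liu, Ahmad and Houston recently proposed searching instead for axion decay in a superconducting radio frequency (SRF) cavity [5]. A strongly driven pump mode stimulates the decay, and the second photon enters a signal mode, with $m_{\rm a}\simeq\omega_{\rm s}+\omega_{\rm p}$. The two-mode interaction was derived earlier in Ref. [6], and pumped SRF axion detectors originate with Ref. [7].

Ref. [5] projects a reach of $g_{a\gamma}\simeq5\times10^{-15}\,{\rm GeV}^{-1}(f_{\rm s}/1.3\,{\rm GHz})^{9/4}$, where $f_{\rm s}=\omega_{\rm s}/2\pi$. We know of no later improvement for this channel. Since the QCD axion coupling grows only linearly with mass, this reach leaves the QCD band above roughly $10\,\mu$eV. Mechanical tuning also limits each cavity to $\mathcal O({\rm MHz})$.

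In this paper we address these two problems with two exactly solvable cavities. We first review the signal and its known upper limits. We then treat a sphere, which nearly saturates those limits, and a long cylinder, which gives up some sensitivity for continuous coverage. Projections and discussion follow, and derivations are given in the Supplemental Material.

**Axion decay inside a pumped cavity.** Let $\mathbf e_i$ and $\mathbf b_i$ be the electric and magnetic profiles of mode $i$, normalised to $\int_V\mathbf e_i^2=\int_V\mathbf b_i^2=1$. The interaction $g_{a\gamma}a\,\mathbf E\cdot\mathbf B$ delivers to the signal mode a power

$$
P_{\rm a}=\tfrac18\,g_{a\gamma}^2\rho_{\rm a}F_{\rm a}(\omega_{\rm s}+\omega_{\rm p})\,CU,\qquad C\equiv\Big(\int_V\mathbf e_{\rm s}\cdot\mathbf b_{\rm p}\Big)^2. \tag{1}
$$

Here $U$ is the pump energy, $\rho_{\rm a}$ the DM density, and $F_{\rm a}$ the axion lineshape, assumed broader than the cavity line.

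Walls of surface resistance $R_{\rm w}$ damp each mode at the rate $\gamma_i=R_{\rm w}\oint\mathbf b_i^2\,dA$. The pump is limited by the largest tolerable wall field $B_{\max}$ and by the cooling power $P_{\max}$:

$$
U=\min\{U_B,\;P_{\max}/\gamma_{\rm p}\},\qquad U_B=\frac{B_{\max}^2}{2\max_{\rm wall}\mathbf b_{\rm p}^2}. \tag{2}
$$

We measure how well a geometry uses its volume by $\kappa\equiv CU_B/(VB_{\max}^2)$.

**Relation to up-conversion cavities.** Existing designs mostly target the resonance $m_{\rm a}\simeq|\omega_{\rm s}-\omega_{\rm p}|$ [8–10]. Ref. [5] takes its benchmark from Lasenby [9]: the TE$_{012}$/TM$_{013}$ pair of a 60 L cylinder, with $C=0.19$, $U=690$ J and hence $\kappa=0.07$. A similar overlap is still used in recent design studies [11]. The published fields of the corrugated prototype of Ref. [10], which emphasises noise rejection, give $\kappa\simeq0.01$.

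Lasenby also bounded what is possible [9] (see Ref. [12] for related sum rules). Consider an empty cavity whose entire wall is visible from one interior point and lies within a distance $R$ of it. This "star-shaped" class includes every convex cavity that fits in a ball of radius $R$. For a standing-wave pump,

$$
C\le1,\qquad \gamma_i\ge\frac{2R_{\rm w}}{R},\qquad U_B\le\tfrac34VB_{\max}^2. \tag{3}
$$

The benchmark falls a factor of 11 short of $\kappa=3/4$. More importantly, rescaling it to higher frequency loses volume as $m_{\rm a}^{-3}$.

Up-conversion of light axions needs nearly degenerate modes, and spheres were set aside for lacking suitable pairs [8]. Decay has no such requirement, since only the sum of the frequencies matters.

**Signal power in a sphere.** Let $\psi(z)=\sin z/z-\cos z$. Denote its $n$th positive zero by $x_n$, and the first zero of $\psi'$ above $x_n$ by $y_n$. In a sphere of radius $R$ we pump the dipole TE mode at $\omega_{\rm p}=x_n/R$ and read out the dipole TM mode at $\omega_{\rm s}=y_n/R$. Writing $\Lambda_n=1-2/y_n^2$, we find

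$$
C_n=\frac{4y_n^2}{\Lambda_n(y_n^2-x_n^2)^2},\qquad U_B=\tfrac12VB_{\max}^2,\qquad \gamma_{\rm p}=\Lambda_n\gamma_{\rm s}=\frac{2R_{\rm w}}{R}. \tag{4}
$$

The overlap does not decay along the ladder. We prove that

$$
C_n>\Lambda_nC_n\ge\frac{4}{\pi^2}\qquad\text{for every }n\ge1. \tag{5}
$$

Hence $\kappa>2/\pi^2\simeq0.20$ at arbitrarily high frequency. The lowest pair has $C_1=0.533$. In a 60 L sphere it resonates within 6% of the benchmark mass, with $CU_B=509$ J against the benchmark's 131 J.

The reason is the back-to-back kinematics that also produces the axion echo [13]. In an ordinary haloscope, an overtone oscillates against a uniform magnetic field and its overlap cancels. Here the pump has almost the same wavelength as the signal, so their product contains only half a beat across the cavity. Averaging over that half beat gives the factor $2/\pi$.

A further factor of two is available in principle. Driving two perpendicular dipole modes in quadrature rotates the field pattern rigidly, which doubles $U$ at the same peak wall field and gives $\kappa>4/\pi^2$. Such degenerate pairs are used in spherical pulse compressors [14]. Keeping them degenerate to within an SRF linewidth would be demanding, so our projections omit this gain.

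**Continuous mass coverage.** The sphere's ladder is a comb of masses spaced by about $2\pi/R$. To close the gaps we use a long cylinder of radius $r_0$ and length $L$, pumping TE$_{01n}$ and reading out TM$_{01,n+1}$. Sikivie gave the general overlap integral for cylinders and noted that adjacent longitudinal indices are best [7]. We need, in addition, a bound on the usable energy that holds uniformly in $n$, and the tuning required to join the resonances.

Let $\chi_0=2.4048$ and $\chi_1=3.8317$ be the first positive zeros of $J_0$ and $J_1$. Define $k_{0,1}=\chi_{0,1}/r_0$, $k_{\rm p}=n\pi/L$ and $k_{\rm s}=(n+1)\pi/L$. The resonant mass and overlap are

$$
m_n(L)=\sqrt{k_1^2+k_{\rm p}^2}+\sqrt{k_0^2+k_{\rm s}^2},\qquad C=0.3006\Big(\frac{2n}{2n+1}\Big)^2\frac{\omega_{\rm s}^2}{\omega_{\rm p}^2}. \tag{6}
$$

Whenever $k_{\rm p}\ge0.7k_1$, we find $\kappa>0.036$, independently of $n$, $r_0$ and $L$.

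Now lengthen the cylinder by a fraction $1/n$. The pump wavenumber of pair $n+1$ falls to $n\pi/L$. Its signal wavenumber falls to $n(n+2)\pi/[(n+1)L]$, which is below $(n+1)\pi/L$. Therefore

$$
m_{n+1}\big(L(1+1/n)\big)<m_n(L). \tag{7}
$$

By continuity, pair $n+1$ sweeps the whole interval $[m_n(L),m_{n+1}(L)]$. A fractional stroke of $1/n_0$ thus reaches every mass above $m_{n_0}(L)$.

As an example take $r_0=5$ cm and $L=7.64$ m, again 60 L. The pairs $250\le n\le500$ cover 48 to $85\,\mu$eV, a band of 9.0 GHz, with a total stroke of 0.4%. The same fractional stroke tunes the benchmark pair by 4.7 MHz. The required strain of about $\pm2\times10^{-3}$ is comparable to the elastic limit of cold niobium, a few times $10^{-3}$ [9]. Radial contraction with a Poisson ratio of 0.4 raises the stroke to 0.47%.

**Noise power.** We adopt the noise model of Ref. [5]: a flat thermal spectrum $S_{\rm n}\simeq T$, with amplifier noise subdominant and pump leakage rejected. In both geometries the pump electric field vanishes on the entire wall, as it does in the benchmark, which suppresses field emission. In all our examples the pump and signal are also at least 0.3 GHz apart, which helps with filtering.

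**Projected sensitivity.** With an optimally coupled readout and integration time $t_{\rm int}$, the signal-to-noise ratio is ${\rm SNR}^2=8t_{\rm int}P_{\rm a}^2/(27\gamma_{\rm s}T^2)$. We set ${\rm SNR}=1.645$ at the peak of the lineshape and take $\rho_{\rm a}=0.45\,{\rm GeV/cm^3}$. With $f_{\rm a}=m_{\rm a}/2\pi$, this gives

$$
g_{a\gamma}^{95\%}\simeq\frac{1.5\times10^{-14}}{\rm GeV}\Big(\frac{f_{\rm a}}{10\,\rm GHz}\Big)^{\frac12}\Big(\frac{100\,\rm J}{CU}\Big)^{\frac12}\Big(\frac{\gamma_{\rm s}}{0.1\,\rm s^{-1}}\Big)^{\frac14}\Big(\frac{T}{1.8\,\rm K}\Big)^{\frac12}\Big(\frac{100\,\rm s}{t_{\rm int}}\Big)^{\frac14}. \tag{8}
$$

Ref. [5] rescales one shape at fixed quality factor, which is equivalent to fixed $R_{\rm w}$. Then $U\propto m_{\rm a}^{-3}$ and $\gamma_{\rm s}\propto m_{\rm a}$, and Eq. (8) reproduces the exponent $9/4$. For a sphere with the same walls, $CU$ and $\gamma_{\rm s}$ tend to constants, so $g_{a\gamma}^{95\%}\propto m_{\rm a}^{1/2}$.

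This is close to optimal. Let $g_*$ be the value of Eq. (8) at

$$
C=1,\qquad\gamma_{\rm s}=\frac{2R_{\rm w}}R,\qquad U=U_*\equiv\min\Big\{\pi R^3B_{\max}^2,\;\frac{P_{\max}R}{2R_{\rm w}}\Big\}.
$$

By Eq. (3), no mode pair of any star-shaped cavity with the same $R$, $R_{\rm w}$, $B_{\max}$ and $P_{\max}$ reaches below $g_*$. The sphere has $U\ge\frac23U_*$ by Eq. (4), and $\Lambda_nC_n^2\ge(4/\pi^2)^2$ by Eq. (5). At each of its resonant masses, therefore,

$$
1\le\frac{g_{\rm sphere}}{g_*}=\Big(\frac{U_*}{U}\Big)^{\frac12}\big(\Lambda_nC_n^2\big)^{-\frac14}\le\frac\pi2\sqrt{\frac32}<1.93. \tag{9}
$$

When cooling limits the sphere's pump, $U=U_*$ and the bound becomes $\pi/2$. Since $g_*\propto m_{\rm a}^{1/2}$, the exponent $1/2$ cannot be improved within this class of cavities and readouts.

Table I compares the geometries for $B_{\max}=0.2$ T, $P_{\max}=30$ W, $T=1.8$ K and $t_{\rm int}=100$ s. We use two wall models:

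- **Model A** takes a constant $R_{\rm w}=4.6\,{\rm n}\Omega$. This gives the benchmark pump its quality factor of $2\times10^{11}$ and corresponds to the assumption of Ref. [5]. It is optimistic at high frequency, where it implies $Q\simeq2\times10^{12}$ for the sphere.
- **Model B** takes $R_{\rm w}=[2+2.7(f/{\rm GHz})^2]\,{\rm n}\Omega$ at each mode frequency $f$. This is an assumed residual resistance plus the standard BCS fit for niobium at 1.8 K [15].

| $m_{\rm a}$ ($\mu$eV) | 8.6 | 49.7 | 80.4 |
|---|---|---|---|
| Ref. [5], as quoted | 3.0 | 160 | 460 |
| A: rescaled benchmark | 4.9 | 250 | 750 |
| A: sphere, 60 L | **2.3** | **6.1** | **7.8** |
| A: long cylinder, 60 L | – | 21 | 30 |
| B: rescaled benchmark | 5.0 | 550 | 2100 |
| B: sphere, 60 L | **2.4** | **59** | **150** |
| B: long cylinder, 60 L | – | 160 | 270 |
| KSVZ axion | 3.4 | 19 | 31 |
| DFSZ axion | 1.3 | 7.6 | 12 |

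*Table I. Reach $g_{a\gamma}^{95\%}$ in units of $10^{-15}\,{\rm GeV}^{-1}$, with the two standard QCD axion couplings for comparison. The columns are the sphere pairs $n=1,9,15$. Rows A and B all use Eq. (8). The first row differs by order-one conventions, including its treatment of the form factor. The cylinder rows include the worst-case effect of axion momentum.*

In model A the sphere improves on the rescaled benchmark by factors of about 2, 40 and 100, and passes the DFSZ line at the two higher masses. The long cylinder stays within 10% of the KSVZ line across its band. With the step size $10^{-6}m_{\rm a}$ of Ref. [5], scanning that band takes about two years of integration.

In model B the sphere's gains are about 2, 9 and 13. At the two higher masses it is limited by cooling, with wall fields of only 45 and 28 mT, and it does not reach the KSVZ line in 100 s.

**Discussion and conclusions.** The steep loss of sensitivity with mass in resonant axion decay comes from rescaling a cavity designed for up-conversion. Overtones of a sphere keep the full volume and come within a factor of two of the best reach available to a star-shaped cavity. A long cylinder widens the band covered at a given strain by a factor of about 2000.

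Eq. (9) does not apply to cavities that are not star-shaped. Ref. [9] estimates a larger value than ours, $\kappa\sim1.4$, for a corrugated ring 8 m across that stores 40 kJ. Its quarter-wave corrugations tie it to a design wavelength. A smooth sphere with the same nominal wall area has a comparable $CU_B\ge38$ kJ on every overtone.

Our results are analytic and assume ideal shapes. In a real cylinder, imperfections will mix modes where they cross and remove parts of the band. The degeneracy of TE$_{01n}$ with TM$_{11n}$ must also be lifted, as it must in the benchmark. We have not modelled these effects or the couplers, and doing so is the natural next step. Model B shows that the main remaining obstacle at high mass is BCS dissipation, which colder operation or a superconductor with a larger gap would reduce.

---

# Supplemental Material

Sections I–III rederive known results in our conventions. Sections IV–VI establish the results for the two geometries, and Section VII lists the inputs to Table I.

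## I. Definitions and conventions

We use Heaviside–Lorentz units with $\hbar=c=k_B=1$ and treat wall losses to first order in $R_{\rm w}$. In SI units, $B_{\max}^2$ and $R_{\rm w}$ are each divided by $\mu_0$. The real mode profiles obey

$$
\nabla\times\mathbf e_i=\omega_i\mathbf b_i,\qquad\nabla\times\mathbf b_i=\omega_i\mathbf e_i, \tag{S1}
$$

with $\mathbf n\times\mathbf e_i=0$ and $\mathbf n\cdot\mathbf b_i=0$ on the wall, where $\mathbf n$ is the outward normal. The pump fields are $\mathbf B=\sqrt{2U}\,\mathbf b_{\rm p}\cos\omega_{\rm p}t$ and $\mathbf E=\sqrt{2U}\,\mathbf e_{\rm p}\sin\omega_{\rm p}t$, from which Eq. (2) follows.

Eq. (S1) implies

$$
\nabla\cdot(\mathbf e_{\rm p}\times\mathbf e_{\rm s})=\omega_{\rm p}\,\mathbf e_{\rm s}\cdot\mathbf b_{\rm p}-\omega_{\rm s}\,\mathbf e_{\rm p}\cdot\mathbf b_{\rm s}. \tag{S2}
$$

The left side integrates to zero by the boundary condition, so

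$$
C=\frac{\omega_{\rm s}^2}{\omega_{\rm p}^2}\Big(\int_V\mathbf e_{\rm p}\cdot\mathbf b_{\rm s}\Big)^2. \tag{S3}
$$

We use the lineshape of Refs. [5,16], normalised to $\int F_{\rm a}\,d\omega/2\pi=1$:

$$
F_{\rm a}=2\sqrt{\frac{f-f_{\rm a}}{\pi\Theta^3}}\;e^{-(f-f_{\rm a})/\Theta}\quad(f>f_{\rm a}),\qquad\Theta=\frac{1.7f_{\rm a}v_{\rm vir}^2}{3}, \tag{S4}
$$

with $v_{\rm vir}=9\times10^{-4}$. Its peak value is $\sqrt{2/(\pi e)}/\Theta$, attained for axions of speed $v_*=v_{\rm vir}\sqrt{1.7/3}=6.8\times10^{-4}$.

## II. Signal power

The axion acts as a current $\mathbf J=g_{a\gamma}(\dot a\mathbf B+\nabla a\times\mathbf E)$, up to an irrelevant sign. The signal field $\epsilon(t)\mathbf e_{\rm s}$ then obeys

$$
\ddot\epsilon+\Gamma\dot\epsilon+\omega_{\rm s}^2\epsilon=-\frac{d}{dt}\int_V\mathbf e_{\rm s}\cdot\mathbf J,\qquad\Gamma=(1+\beta)\gamma_{\rm s}, \tag{S5}
$$

where $\beta$ is the readout coupling. We assume that the readout does not load the pump.

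Take $a=a_0\cos(\omega_{\rm a}t-\mathbf q\cdot\mathbf x)$ and integrate the gradient term by parts using Eq. (S2). The component of $\int\mathbf e_{\rm s}\cdot\mathbf J$ at frequency $\omega_{\rm a}-\omega_{\rm p}\simeq\omega_{\rm s}$ has amplitude

$$
\mathcal J=g_{a\gamma}a_0\sqrt{U/2}\;\omega_{\rm s}|\xi_+(\mathbf q)|,\qquad\xi_+(\mathbf q)=\int_V(\mathbf e_{\rm s}\cdot\mathbf b_{\rm p}+\mathbf e_{\rm p}\cdot\mathbf b_{\rm s})\,e^{i\mathbf q\cdot\mathbf x}. \tag{S6}
$$

At $\mathbf q=0$, Eq. (S2) gives $\omega_{\rm s}|\xi_+|=m_{\rm a}\sqrt C$. With $\rho_{\rm a}=m_{\rm a}^2a_0^2/2$ we obtain $\mathcal J^2=g_{a\gamma}^2\rho_{\rm a}CU$.

At detuning $\Delta=\omega_{\rm a}-\omega_{\rm p}-\omega_{\rm s}$, the oscillator absorbs a power $\frac12\mathcal J^2\Gamma/(\Gamma^2+4\Delta^2)$. Integrating against the broad distribution $F_{\rm a}\,d\omega_{\rm a}/2\pi$ gives Eq. (1). This agrees with Eq. (8) of Ref. [9]. It is half the corresponding power in Ref. [5], where all of $\langle a^2\rangle$ is assigned to positive frequencies.

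The readout receives $P_{\rm s}=\beta P_{\rm a}/(1+\beta)$, with spectrum $S_{\rm s}=P_{\rm s}\Gamma/(\Delta^2+\Gamma^2/4)$. For $\Gamma t_{\rm int}\gg1$ [17],

$$
{\rm SNR}^2=t_{\rm int}\int\frac{d\omega}{2\pi}\frac{S_{\rm s}^2}{T^2}=\frac{2\beta^2}{(1+\beta)^3}\frac{t_{\rm int}P_{\rm a}^2}{\gamma_{\rm s}T^2}. \tag{S7}
$$

The prefactor has its maximum $8/27$ at $\beta=2$, which gives Eq. (8). Every entry in rows A and B of Table I has $\Gamma t_{\rm int}\ge9$.

## III. Limits for star-shaped cavities

The bounds in this section are due to Ref. [9]. Define $T_{jk}=e_je_k+b_jb_k-\frac12\delta_{jk}(\mathbf e^2+\mathbf b^2)$ for a single mode. By Eq. (S1) its divergence is $\omega(\mathbf b\times\mathbf e+\mathbf e\times\mathbf b)=0$, and its trace integrates to $-1$. On the wall, $T_{jk}n_k=\frac12(\mathbf e^2-\mathbf b^2)n_j$. The divergence theorem applied to $x_jT_{jk}$ therefore gives

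$$
\oint(\mathbf b^2-\mathbf e^2)\,\mathbf x\cdot\mathbf n\,dA=2. \tag{S8}
$$

In a star-shaped cavity $0\le\mathbf x\cdot\mathbf n\le R$, so $2\le\oint\mathbf b^2\,\mathbf x\cdot\mathbf n\,dA$. This integral is at most $R\oint\mathbf b^2dA$. Since $\oint\mathbf x\cdot\mathbf n\,dA=3V$, it is also at most $3V\max_{\rm wall}\mathbf b^2$. These two estimates give the last two inequalities of Eq. (3). The first is the Cauchy–Schwarz inequality.

## IV. The sphere

**Modes.** Write $x=x_n$, $y=y_n$ and $s=r/R$. The modes are

$$
\mathbf e_{\rm p}=N_{\rm p}\frac{\psi(xs)}{r}\sin\theta\,\hat{\boldsymbol\phi},\qquad\mathbf b_{\rm s}=N_{\rm s}\frac{\psi(ys)}{r}\sin\theta\,\hat{\boldsymbol\phi}, \tag{S9}
$$

where $\psi''+\Lambda\psi=0$ and $\Lambda(z)=1-2/z^2$. The boundary conditions are $\psi(x)=0$ and $\psi'(y)=0$.

Differentiation verifies that $2\int_0^z\psi^2=z(\psi'^2+\Lambda\psi^2)-\psi\psi'$. With $u=\psi(xs)$ and $v=\psi(ys)$, the differential equation also gives $\frac{d}{ds}(v\frac{du}{ds}-u\frac{dv}{ds})=(y^2-x^2)uv$. Hence

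$$
\int_0^1u^2ds=\frac{\psi'(x)^2}{2},\qquad\int_0^1v^2ds=\frac{\Lambda(y)\psi(y)^2}{2},\qquad\int_0^1uv\,ds=\frac{x\psi'(x)\psi(y)}{y^2-x^2}. \tag{S10}
$$

The angular factors cancel in the normalised overlap, leaving $(\int\mathbf e_{\rm p}\cdot\mathbf b_{\rm s})^2=4x^2/[\Lambda(y)(y^2-x^2)^2]$. Eq. (S3) then gives $C_n$.

On the wall, $|\mathbf b_{\rm p}|=|N_{\rm p}\psi'(x)|\sin\theta/R$ and $|\mathbf b_{\rm s}|=|N_{\rm s}\psi(y)|\sin\theta/R$. Using the norms in Eq. (S10),

$$
\oint\mathbf b_{\rm p}^2\,dA=\frac2R,\qquad\oint\mathbf b_{\rm s}^2\,dA=\frac{2}{R\Lambda(y)}. \tag{S11}
$$

Since $\sin^2\theta$ averages to $2/3$, the first relation implies $\max_{\rm wall}\mathbf b_{\rm p}^2=1/V$. This completes Eq. (4).

**Proof of Eq. (5).** For a constant $k>0$, define the Prüfer angle by $\tan\vartheta=k\psi/\psi'$. It rises from $0$ to $\pi/2$ on $[x,y]$ and obeys

$$
\vartheta'=k\cos^2\vartheta+\frac{\Lambda}{k}\sin^2\vartheta. \tag{S12}
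$$

On this interval $0<\Lambda(x)\le\Lambda<1$. Choosing $k=1$ gives $\vartheta'\le1$, and choosing $k=\sqrt{\Lambda(x)}$ gives $\vartheta'\ge k$. Thus

$$
\frac\pi2\le y-x\le\frac{\pi}{2\sqrt{\Lambda(x)}}. \tag{S13}
$$

Set $\delta=(y-x)/(y+x)$. The upper bound in Eq. (S13) gives

$$
\Lambda_nC_n=\frac{(1+\delta)^2}{(y-x)^2}\ge\frac4{\pi^2}(1+2\delta)\Big(1-\frac2{x^2}\Big). \tag{S14}
$$

The product of the last two factors is at least one exactly when $\delta\ge1/(x^2-2)$. The lower bound in Eq. (S13) gives $\delta\ge\pi/(4x+\pi)$, so it suffices that $\pi(x^2-2)\ge4x+\pi$. This holds for all $x\ge2.5$, and $x\ge x_1=4.49$. Eq. (5) follows.

Eq. (S13) also shows that $C_n\to4/\pi^2$, so the constant is sharp.

**Rotating pump.** Replacing $\sin\theta\,\hat{\boldsymbol\phi}$ in Eq. (S9) by $\hat{\mathbf d}\times\hat{\mathbf r}$ gives modes with axis $\hat{\mathbf d}$. They are linear in $\hat{\mathbf d}$, and overlaps between two axes are proportional to $\hat{\mathbf d}\cdot\hat{\mathbf d}'$.

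Drive two perpendicular axes in quadrature, each with energy $U_0$. At every instant the magnetic field is that of a single mode of amplitude $\sqrt{2U_0}$, with axis $(\cos\omega_{\rm p}t,\sin\omega_{\rm p}t,0)$. The peak wall field is unchanged, so $U_B=VB_{\max}^2$. The two partner TM modes are driven in quadrature and form one circularly polarised signal mode with the same $C_n$.

If rotating pumps are allowed in any cavity, the bound on $U_B$ in Eq. (3) also doubles, because the time-averaged $\mathbf B^2$ can then reach $B_{\max}^2$. Eq. (9) therefore holds unchanged in this larger class.

## V. The long cylinder

For $0\le z\le L$, the normalised modes are

$$
\mathbf e_{\rm p}=\sqrt{\frac2V}\,\frac{J_1(k_1r)}{J_0(\chi_1)}\sin k_{\rm p}z\;\hat{\boldsymbol\phi},\qquad\mathbf b_{\rm s}=\sqrt{\frac2V}\,\frac{J_1(k_0r)}{J_1(\chi_0)}\cos k_{\rm s}z\;\hat{\boldsymbol\phi}, \tag{S15}
$$

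with $\omega_{\rm p}^2=k_1^2+k_{\rm p}^2$ and $\omega_{\rm s}^2=k_0^2+k_{\rm s}^2$. The radial (Lommel) and longitudinal integrals are

$$
\int_0^1J_1(\chi_1s)J_1(\chi_0s)\,s\,ds=-\frac{\chi_1J_0(\chi_1)J_1(\chi_0)}{\chi_1^2-\chi_0^2},\qquad\frac2L\int_0^L\sin k_{\rm p}z\cos k_{\rm s}z\,dz=-\frac2\pi\frac{2n}{2n+1}. \tag{S16}
$$

With Eq. (S3) these give Eq. (6), whose coefficient is $c_0=16\chi_1^2/[\pi^2(\chi_1^2-\chi_0^2)^2]=0.30057$.

The pump magnetic field is

$$
\mathbf b_{\rm p}=\sqrt{\frac2V}\;\frac{k_1J_0(k_1r)\sin k_{\rm p}z\;\hat{\mathbf z}-k_{\rm p}J_1(k_1r)\cos k_{\rm p}z\;\hat{\mathbf r}}{\omega_{\rm p}J_0(\chi_1)}. \tag{S17}
$$

Its square peaks at $2k_1^2/(V\omega_{\rm p}^2)$ on the side wall and at $2k_{\rm p}^2/(\sigma^2V\omega_{\rm p}^2)$ on the ends, where $\sigma=|J_0(\chi_1)|/\max J_1=0.69219$. Therefore

$$
U_B=\tfrac14VB_{\max}^2\,\omega_{\rm p}^2\min\{k_1^{-2},\,\sigma^2k_{\rm p}^{-2}\}. \tag{S18}
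$$

For $k_{\rm p}\ge\sigma k_1$, using $\omega_{\rm s}>k_{\rm s}=k_{\rm p}(n+1)/n$,

$$
\kappa=\frac{c_0\sigma^2}{4}\Big(\frac{2n}{2n+1}\Big)^2\frac{\omega_{\rm s}^2}{k_{\rm p}^2}>\frac{c_0\sigma^2}{4}>0.036. \tag{S19}
$$

Integrating the squared fields over the walls gives

$$
\gamma_{\rm p}=\frac{R_{\rm w}}{\omega_{\rm p}^2}\Big(\frac{2k_1^2}{r_0}+\frac{4k_{\rm p}^2}{L}\Big),\qquad\gamma_{\rm s}=R_{\rm w}\Big(\frac2{r_0}+\frac4L\Big). \tag{S20}
$$

As a check, the benchmark is the case $n=2$, $r_0=20$ cm and $L=2.35r_0$. Our formulae give $C=0.193$ and $U_B=688$ J, matching the values 0.19 and 690 J used in Ref. [5].

## VI. Axion momentum

The cavity line is narrow, so at the peak of the lineshape only axions with $|\mathbf q|=m_{\rm a}v_*$ contribute.

For the sphere, use $1-\cos(\mathbf q\cdot\mathbf x)\le q^2R^2/2$ in Eq. (S6). By Cauchy–Schwarz, the absolute value of the integrand integrates to at most 2. Hence $|\xi_+(\mathbf q)|\ge|\xi_+(0)|-q^2R^2$. The loss in power is below 1% in Table I, and we neglect it.

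For the cylinder, transverse momentum gives corrections of order $(qr_0)^2\lesssim2\times10^{-4}$, which we also neglect. The analogue of the first integral in Eq. (S16) with $J_0$ in place of $J_1$ is smaller by a factor $k_0/k_1$. Integrating $\mathbf e_{\rm s}\cdot\mathbf b_{\rm p}+\mathbf e_{\rm p}\cdot\mathbf b_{\rm s}$ over the cross-section then gives a result proportional to

$$
\sin\frac{\pi z}{L}-\alpha\sin\frac{N\pi z}{L},\qquad N=2n+1,\qquad\alpha=\frac{\omega_{\rm s}\omega_{\rm p}+k_0^2-k_{\rm s}k_{\rm p}}{\omega_{\rm s}\omega_{\rm p}+k_0^2+k_{\rm s}k_{\rm p}}\in(0,1). \tag{S21}
$$

For $\zeta=|q_z|L/\pi<1$, the $z$ integral yields

$$
\Big|\frac{\xi_+(\mathbf q)}{\xi_+(0)}\Big|=\frac{\cos(\pi\zeta/2)}{1-\alpha/N}\Big[\frac1{1-\zeta^2}-\frac{\alpha/N}{1-\zeta^2/N^2}\Big]\ge\frac{\cos(\pi\zeta/2)}{1-\zeta^2}\equiv D(\zeta). \tag{S22}
$$

The product formula for the cosine shows that $D$ decreases on $[0,1]$. The worst case is therefore $|q_z|=m_{\rm a}v_*$, and we replace $C$ by $CD^2$ evaluated there. Up to $85\,\mu$eV we have $\zeta<0.72$ and $D^2>0.78$, for any orientation of the cylinder.

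## VII. Inputs to Table I

The sphere has $R=24.29$ cm and $U_B=955$ J. For the rescaled benchmark we set $\lambda=f_{\rm a}/2.2$ GHz and use $C=0.19$, $U_B=690\lambda^{-3}$ J, and $\oint\mathbf b^2dA=9.5\lambda\ {\rm m^{-1}}$ (pump) and $18.5\lambda\ {\rm m^{-1}}$ (signal), the last two from Eq. (S20). The table lists $CU$ in J and $\gamma_{\rm s}$ in ${\rm s}^{-1}$, with $D^2$ included for the cylinder.

| $f_{\rm a}$ (GHz) | 2.08 | 12.02 | 19.43 |
|---|---|---|---|
| Sphere $x_n$, $y_n$ | 4.4934, 6.1168 | 29.8116, 31.3840 | 48.6741, 50.2456 |
| Sphere $C_n$ | 0.533 | 0.426 | 0.418 |
| Cylinder $n$, $C$, $D^2$ | – | 264, 0.241, 0.92 | 470, 0.276, 0.81 |
| A: benchmark $CU$, $\gamma_{\rm s}$ | 154, 0.064 | 0.80, 0.37 | 0.19, 0.60 |
| A: sphere $CU$, $\gamma_{\rm s}$ | 509, 0.032 | 407, 0.030 | 399, 0.030 |
| A: cylinder $CU$, $\gamma_{\rm s}$ | – | 76, 0.148 | 59, 0.148 |
| B: benchmark $CU$, $\gamma_{\rm s}$ | 154, 0.069 | 0.80, 8.0 | 0.19, 33 |
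| B: sphere $CU$, $\gamma_{\rm s}$ | 509, 0.041 | 20.6, 0.69 | 7.7, 1.74 |
| B: cylinder $CU$, $\gamma_{\rm s}$ | – | 5.5, 2.9 | 5.3, 8.0 |

The QCD axion couplings are $g_{a\gamma}=3.9\times10^{-16}\,{\rm GeV}^{-1}(m_{\rm a}/\mu{\rm eV})$ for KSVZ and $0.39$ times this for DFSZ.
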